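\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kweak}{\mathrm{K}_{\mathrm{weak}}}
\newcommand{\Kstrong}{\mathrm{K}_{\mathrm{strong}}}
\newcommand{\Darray}{\mathrm{D}_{\mathrm{array}}}

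\title{Ideals Representable in $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the ideals on $\omega$ which are representable in the Banach space $c_0$, solving a problem of Borodulin-Nadzieja, Farkas, and Plebanek [J. Symb. Log. \textbf{80} (2015), 1268--1289]. The criterion is combinatorial and applies to any submeasure generating the ideal; for tall ideals, it is an analogue of Kelley's intersection number condition. Its logical form is optimal, because the property is complete analytic. We also show that a separable Banach space embeds into $c_0$ if and only if every ideal representable in it is representable in $c_0$, and if and only if it is asymptotic-$c_0$ and hereditarily Dunford--Pettis. Finally, we determine which density-like ideals are generalized density ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

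By an ideal we mean a hereditary family $\I\subseteq\mathcal{P}(\omega)$ which is stable under finite unions, includes the family $\Fin$ of finite sets, and omits $\omega$. Other countable sets are identified with $\omega$ when convenient. We call $\I$ tall if every infinite set has an infinite subset in $\I$. An integer $m$ is the set of its predecessors, so that $A\setminus m$ is a tail of $A$.

A monotone and subadditive map $\varphi:\mathcal{P}(\omega)\to[0,\infty]$ is a lower semicontinuous submeasure (lscsm) if it vanishes at $\emptyset$, is finite on $\Fin$, and satisfies $\varphi(A)=\sup_m\varphi(A\cap m)$ for all $A$. By a theorem of Solecki \cite{Sol}, the analytic P-ideals are exactly the ideals of the form
$$
\Exh(\varphi):=\{A\subseteq\omega:\ \textstyle\lim_m\varphi(A\setminus m)=0\}.
$$
Such an ideal is nonpathological if $\varphi$ can be chosen to be a supremum of measures, see \cite{Farah}. This paper concerns the following link between ideals and Banach spaces, which are always taken over $\mathbb{R}$.

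\begin{defi}
An ideal $\I$ is \textbf{representable} in a Banach space $X$ if there is a sequence $(x_k)$ in $X$ such that $\I$ consists of the sets $A$ for which $\sum_{k\in A}x_k$ converges unconditionally.
\end{defi}

Borodulin-Nadzieja, Farkas, and Plebanek \cite{BFP} proved that the ideals representable in some Banach space are the nonpathological analytic P-ideals. Those representable in $\mathbb{R}$ are the summable ideals. They singled out the case of $c_0$, see \cite[Question 5.10]{BFP}:

\begin{question}\label{q:main}
How can one characterize the ideals which are representable in $c_0$?
\end{question}

It is observed in \cite{BFP} that a representation in $c_0$ amounts to a generating submeasure $\sup_n\mu_n$, where the $\mu_n$ are measures and each point lies in finitely many of their supports. The difficulty is to recognize, from a \emph{given} submeasure, whether such a special one exists. The same paper settles several cases. The trace of the null ideal is not representable in $c_0$, a tall $F_\sigma$ ideal is representable in $c_0$ only if it is summable, and all nonpathological generalized density ideals are representable in $c_0$. See \cite{BF,DL,LOU} for related work.

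Here a \textbf{generalized density ideal} is an ideal $\Exh(\sup_n\vartheta_n)$, where the $\vartheta_n$ are lscsms with pairwise disjoint finite supports. Every lscsm $\varphi$ generating such an ideal is \textbf{density-like} \cite{ST}: for each $\eps>0$ there is $\delta>0$ such that any sequence of pairwise disjoint finite sets of submeasure $<\delta$ has a subsequence whose union has submeasure $<\eps$. The latter property depends only on $\Exh(\varphi)$. As a step towards Question \ref{q:main}, Kwela and Leonetti \cite{KL} constructed nonpathological density-like ideals, both tall and nontall, which are not generalized density ideals. To our knowledge, Question \ref{q:main} itself has remained open.

Our answer is stated in terms of the cost of cutting up finite sets and regrouping the pieces into small sets. Given a lscsm $\varphi$, write
$$
\LL_\eps:=\{A\in\Fin:\ \varphi(A)\ge\eps\}.
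$$

\begin{defi}\label{def:heavy}
Let $r,\delta>0$. A family $\A\subseteq\Fin$ is \textbf{$(r,\delta)$-heavy} if
$$
\sum_{i=1}^p\one_{A_i}\le\sum_{j=1}^q\one_{B_j}\quad\Longrightarrow\quad\sum_{j=1}^q\varphi(B_j)\ge\delta p
$$
for all $A_1,\dots,A_p\in\A$ and all finite sets $B_1,\dots,B_q$ of submeasure at most $r$, repetitions being allowed. It is \textbf{$(r,\delta)$-heavy beyond $m$} if $\{A\setminus m:A\in\A\}$ is $(r,\delta)$-heavy.
\end{defi}

\begin{defi}\label{def:K}
A lscsm $\varphi$ satisfies \textbf{condition $\Kstrong$} if there is $r>0$ such that, for every $\eps>0$, there are $\delta>0$ and a sequence $s$ of positive integers with the following property:
\begin{itemize}
\item $\LL_\eps$ is the union of families $\A_{m,j}$, with $m\in\omega$ and $j<s(m)$, such that each $\A_{m,j}$ is $(r,\delta)$-heavy beyond $m$.
\end{itemize}
It satisfies \textbf{condition $\Kweak$} if the same holds with this property replaced by:
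\begin{itemize}
\item for all $n\ge1$ and $A_1,\dots,A_n\in\LL_\eps$, there are $m\in\omega$ and $J\subseteq\{1,\dots,n\}$ such that $|J|\ge n/s(m)$ and $\{A_i:i\in J\}$ is $(r,\delta)$-heavy beyond $m$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:main}
Let $\I$ be an analytic P-ideal and let $\varphi$ be any lscsm with $\I=\Exh(\varphi)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\I$ is representable in $c_0$ if and only if $\varphi$ satisfies condition $\Kstrong$.
\item If $\I$ is tall, then $\I$ is representable in $c_0$ if and only if $\varphi$ satisfies condition $\Kweak$.
\end{enumerate}
\end{thm}

Part (a) comes from linear duality and an exhaustion argument. The main work lies in part (b). Condition $\Kweak$ is modelled on Kelley's criterion \cite{Kelley} for the existence of a strictly positive measure: for given parameters, its failure is witnessed by one finite list of finite sets. It relates to $\Kstrong$ as a fractional colouring relates to a colouring, and without tallness it is strictly weaker, see Example \ref{ex:nontall}.

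Alongside Theorem \ref{thm:main}, we obtain the following results.
\begin{enumerate}[label=(\roman*)]
\item A density-like ideal is a generalized density ideal unless it contains finite arrays of the kind present in the examples of \cite{KL}. This also decides which density-like ideals are representable in $c_0$, see Theorem \ref{thm:densitylike}.
\item A separable Banach space $X$ embeds into $c_0$ if and only if every ideal representable in $X$ is representable in $c_0$, see Theorem \ref{thm:rigidity}.
\item Representability in $c_0$ is complete analytic, even for tall nonpathological ideals. Thus Question \ref{q:main} has no answer by a Borel condition, or by an analytic list of forbidden restrictions, see Theorem \ref{thm:complexity}.
\item A separable Banach space embeds into $c_0$ if and only if it is asymptotic-$c_0$ and hereditarily Dunford--Pettis, see Theorem \ref{thm:hdp}.
\item The question which closes \cite{KL} has a negative answer, see Proposition \ref{prop:strongly}.
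\end{enumerate}
Items (ii) and (iv) use a theorem of Kalton \cite{Kalton}, and item (iii) combines (ii) with a theorem of Kurka \cite{Kurka}.

\section{Preliminaries}\label{sec:prelim}

The support of a lscsm $\varphi$ is $\supp(\varphi):=\{k:\varphi(\{k\})>0\}$. Recall that $\Exh(\varphi)$ is tall exactly when $\varphi(\{k\})\to0$. A sequence $(x_k)$ in a Banach space $X$ represents $\Exh(\psi)$, where
\begin{equation}\label{eq:psi}
\psi(A):=\sup_{x^*\in B_{X^*}}\sum_{k\in A}|x^*(x_k)|,
\end{equation}
cf. \cite[Section 4]{BFP}. If $X=c_0$, the supremum can be restricted to the coordinate functionals. The next lemma is folklore.

\begin{lem}\label{lem:equiv}
Let $\varphi,\psi$ be lscsms. Then $\Exh(\varphi)\subseteq\Exh(\psi)$ if and only if for every $\eps>0$ there are $\delta>0$ and $m\in\omega$ such that $\psi(F)\le\eps$ for all finite $F\subseteq\omega\setminus m$ with $\varphi(F)\le\delta$. If $\supp(\psi)\subseteq\supp(\varphi)$, one can take $m=0$.
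\end{lem}
\begin{proof}
The condition is plainly sufficient. If it fails for some $\eps$, pick finite sets $F_n\subseteq\omega\setminus n$ with $\varphi(F_n)\le2^{-n}$ and $\psi(F_n)>\eps$. Their union is in $\Exh(\varphi)\setminus\Exh(\psi)$. For the last claim, make $\delta$ smaller than every positive value $\varphi(\{k\})$ with $k<m$.
\end{proof}

Measures on $\omega$ are $\sigma$-additive and finite on singletons, and we regard them as points of $[0,\infty)^\omega$. A measure $\mu$ \emph{charges} a set $A$ if $\mu(A)>0$. A family of measures is \emph{point-finite} if each finite set is charged by only finitely many of its members. Given a lscsm $\varphi$ and $r>0$, put
$$
\M_r:=\{\mu\in[0,r]^\omega:\ \mu(F)\le\varphi(F)\text{ for all }F\in\Fin\text{ with }\varphi(F)\le r\},
$$
and let $\M_{r,m}$ be the set of all $\mu\in\M_r$ which vanish on $m$. These sets are compact, metrizable, convex, and stable under restrictions $\mu\mapsto\mu(\cdot\cap S)$. Note that $\mu(\{k\})\le\varphi(\{k\})$ for all $\mu\in\M_r$ and $k\in\omega$.

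We shall use the following duality, in the manner of \cite{Kelley}. Since heaviness persists when $\delta$ decreases, its hypothesis $\delta\le r$ is harmless.

\begin{lem}\label{lem:duality}
Let $0<\delta\le r$. A family $\A\subseteq\Fin$ is $(r,\delta)$-heavy beyond $m$ if and only if there is $\mu\in\M_{r,m}$ such that $\mu(A)\ge\delta$ for all $A\in\A$.
\end{lem}
\begin{proof}
Replacing each $A$ with $A\setminus m$, we may assume $m=0$. If $\mu$ exists and the sets $A_i,B_j$ satisfy the premise in Definition \ref{def:heavy}, then
$$
\textstyle\delta p\le\sum_i\mu(A_i)\le\sum_j\mu(B_j)\le\sum_j\varphi(B_j).
$$

Conversely, let $\A$ be heavy. By compactness, we may assume $\A\subseteq\mathcal{P}(N)$ for some $N\in\omega$. Consider the following inequalities in the unknown $\mu\in[0,\infty)^N$:
$$
\mu(A)\ge\delta\quad(A\in\A),\qquad\mu(B)\le\varphi(B)\quad(B\subseteq N,\ \varphi(B)\le r).
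$$
If they have no solution, Farkas' lemma gives reals $a_A,b_B\ge0$ such that
$$
\textstyle\sum_Aa_A\one_A\le\sum_Bb_B\one_B\quad\text{and}\quad\sum_Bb_B\varphi(B)<\delta\sum_Aa_A.
$$
The first relation defines a rational polyhedral cone and the second is strict. Hence the coefficients can be taken rational, and then integer, which contradicts heaviness. So there is a solution. Truncating its point masses at $r$ and extending it by zero, we get the required member of $\M_r$.
\end{proof}

\section{General solution to Question \ref{q:main}}\label{sec:general}

In this section we prove Theorem \ref{thm:main}(a). A measure dominated by one generating submeasure need not be dominated by any multiple of another. The next lemma repairs this by removing a small set, as in the exhaustion arguments of \cite{Chr}. Heaviness always refers to $\varphi$.

\begin{lem}\label{lem:trim}
Let $\varphi,\psi$ be lscsms with the same support and the same exhaustive ideal. Then there is $r>0$ such that, for every $a>0$, there is $\delta>0$ for which $\{A\in\Fin:\mu(A)\ge2a\}$ is $(r,\delta)$-heavy for each measure $\mu\le\psi$.
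\end{lem}
\begin{proof}
By Lemma \ref{lem:equiv}, there is $r>0$ such that $\varphi(F)\le2r$ implies $\psi(F)\le1$ for finite $F$. Given $a>0$, pick $\theta\in(0,r]$ such that $\varphi(F)\le\theta$ implies $\psi(F)\le a$. We show that $\delta:=\theta a$ works.

Fix $\mu\le\psi$ and suppose that $\sum_{i\le p}\one_{A_i}\le\sum_{j\le q}\one_{B_j}$, where $\mu(A_i)\ge2a$ and $\varphi(B_j)\le r$. Among the sets $Z\subseteq\bigcup_jB_j$ with $\varphi(Z)\le2r$, choose one which maximizes $\theta\mu(Z)-\varphi(Z)$. Comparison with $\emptyset$ gives $\varphi(Z)\le\theta\mu(Z)\le\theta$, hence $\mu(Z)\le a$. Since $\varphi(Z\cup B_j)\le2r$, comparison with $Z\cup B_j$ gives
$$
\theta\mu(B_j\setminus Z)\le\varphi(Z\cup B_j)-\varphi(Z)\le\varphi(B_j).
$$
Therefore $\sum_j\varphi(B_j)\ge\theta\sum_j\mu(B_j\setminus Z)\ge\theta\sum_i\mu(A_i\setminus Z)\ge\theta ap$.
\end{proof}

Call a family $\N$ of measures \emph{$(\eps,\delta)$-norming} if for each $A\in\LL_\eps$ there is $\mu\in\N$ with $\mu(A)\ge\delta$.

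\begin{thm}\label{thm:general}
Let $\I=\Exh(\varphi)$ be an ideal. The following are equivalent:
\begin{enumerate}[label={\rm(\textsc{r}\arabic*)}]
\item\label{r1} $\I$ is representable in $c_0$;
\item\label{r2} $\varphi$ satisfies condition $\Kstrong$;
\item\label{r3} there is $r>0$ such that, for every $\eps>0$, the set $\M_r$ contains a point-finite family which is $(\eps,\delta)$-norming for some $\delta\in(0,r]$.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{r1} $\implies$ \ref{r2} Let $(x_k)$ represent $\I$ in $c_0$. As in \cite{BFP}, a perturbation with summable norms makes each $x_k$ finitely supported and nonzero. Since $\omega\setminus\supp(\varphi)\in\I$, we may then replace $x_k$ with $0$ for $k\notin\supp(\varphi)$. The measures $\mu_n(A):=\sum_{k\in A}|x_k(n)|$ form a point-finite sequence, and Lemma \ref{lem:trim} applies to $\psi:=\sup_n\mu_n$. Let $r$ be the constant it provides.

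Given $\eps>0$, Lemma \ref{lem:equiv} yields $a>0$ such that $\psi(A)>2a$ for all $A\in\LL_\eps$. Let $\delta$ correspond to $a$. For $\mu_n\neq0$, the family $\{A\in\LL_\eps:\mu_n(A)\ge2a\}$ is $(r,\delta)$-heavy beyond $\min\supp(\mu_n)$. These families cover $\LL_\eps$, and each integer equals $\min\supp(\mu_n)$ for only finitely many $n$.

\ref{r2} $\implies$ \ref{r3} Lemma \ref{lem:duality} assigns to each $\A_{m,j}$ a measure in $\M_{r,m}$. These measures form a point-finite $(\eps,\delta)$-norming family.

\ref{r3} $\implies$ \ref{r1} For each $l\in\omega$, let $\N_l\subseteq\M_r$ be point-finite and $(2^{-l},\delta_l)$-norming. The set $\Gamma:=\{(l,\mu):l\in\omega,\ \mu\in\N_l\}$ is countable, and the vectors
$$
x_k:=\big(2^{-l}\mu(\{k\})\big)_{(l,\mu)\in\Gamma}
$$
belong to $c_0(\Gamma)$. Their submeasure \eqref{eq:psi} is $\psi=\sup_{(l,\mu)\in\Gamma}2^{-l}\mu$. For finite $F$, we have $\psi(F)\le\varphi(F)$ if $\varphi(F)\le r$, and $\psi(F)\ge2^{-l}\delta_l$ if $\varphi(F)\ge2^{-l}$. Hence $\Exh(\psi)=\I$.
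\end{proof}

\begin{rmk}
The same argument places $c_0$ between two extreme cases. The ideal $\Exh(\varphi)$ is summable if and only if there is $r$ such that each $\LL_\eps$ is itself $(r,\delta)$-heavy for some $\delta=\delta(\eps)$. It is nonpathological if and only if this holds with $\LL_\eps$ replaced by each of its one-element subfamilies. In both cases, necessity comes from Lemma \ref{lem:trim}. Sufficiency comes from Lemma \ref{lem:duality}, using a convex series of measures from $\M_r$ in the first case and $\sup\M_r$ in the second.
\end{rmk}

\section{Tall ideals}\label{sec:tall}

We turn to Theorem \ref{thm:main}(b). Condition $\Kweak$ first gives a random version of a norming family. The task is then to replace it by a point-finite one. We write $\|\pi\|$ for the total mass of a measure $\pi$.

\begin{lem}\label{lem:fractional}
Suppose that $\varphi$ satisfies condition $\Kweak$ with constant $r$. Then for every $\eps>0$ there are $\delta\in(0,r]$ and finite Borel measures $\pi_m$ on $\M_r$, with $\pi_m$ concentrated on $\M_{r,m}$, such that
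\begin{equation}\label{eq:fractional}
\forall A\in\LL_\eps,\quad\sum_{m\in\omega}\pi_m(\{\mu:\mu(A)\ge\delta\})\ge1.
\end{equation}
\end{lem}
\begin{proof}
Take $\delta\le r$ and $s$ from condition $\Kweak$, and fix a nonempty finite $\A\subseteq\LL_\eps$. To each $m\in\omega$ and $\mu\in\M_{r,m}$ attach the vector in $\mathbb{R}^{\A}$ whose $A$-th coordinate is $s(m)$ if $\mu(A)\ge\delta$, and $0$ otherwise. The set $U$ of these vectors is finite, because $m>\max\bigcup\A$ gives the zero vector.

A rational probability vector $p$ on $\A$ is the distribution of a finite list. So condition $\Kweak$ and Lemma \ref{lem:duality} give $\max_{u\in U}\langle p,u\rangle\ge1$. By continuity, this holds for all probability vectors. By the minimax theorem, some convex combination of $U$ has all coordinates at least $1$. This provides measures $\pi_m$ on $\M_{r,m}$, with $\|\pi_m\|\le s(m)$, which satisfy \eqref{eq:fractional} for all $A\in\A$.

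The sequences $(\pi_m)$ with these supports and bounds form a compact space in the product of the weak$^*$ topologies. For fixed $A$, the inequality in \eqref{eq:fractional} defines a closed subset, since only the indices $m\le\max A$ contribute and the sets $\{\mu:\mu(A)\ge\delta\}$ are closed. The claim follows by compactness.
\end{proof}

The next result is the key step. It provides one point-finite family which controls, on distant sets, every member of $\M_r$.

\begin{prop}\label{prop:key}
Suppose that $\varphi(\{k\})\to0$ and that $\varphi$ satisfies condition $\Kweak$ with constant $r$. Then there are $\theta>0$ and a point-finite family $\N\subseteq\M_r$ such that, for every $\gamma>0$, there is $\eta>0$ with the following property. If $(A_j)$ is a sequence of nonempty finite sets with $\min A_j\to\infty$ and
\begin{equation}\label{eq:small}
\forall j\in\omega,\ \forall\nu\in\N,\quad\varphi(A_j)\le\theta\ \text{ and }\ \nu(A_j)\le\eta,
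\end{equation}
then $\inf_j\lambda(A_j)<\gamma$ for every $\lambda\in\M_r$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:fractional} with $\eps=r$. We get $\theta\in(0,r/4]$ and measures $\pi_m$ such that
\begin{equation}\label{eq:top}
\forall G\in\LL_r,\quad S(G):=\sum_m\pi_m(\{\mu:\mu(G)\ge4\theta\})\ge1.
\end{equation}
Let $(\mathcal{P}_n)$ be a refining sequence of finite Borel partitions of $\M_r$ which generates the Borel sets. For $m\le n$ and $C\in\mathcal{P}_n$ with $\pi_m(C)>0$, define
$$
\nu_{m,n,C}(A):=\frac1{\pi_m(C)}\int_C\mu(A\setminus n)\,\mathrm{d}\pi_m(\mu).
$$
Each $\nu_{m,n,C}$ lies in $\M_{r,n}$, so the family $\N$ of all these measures is point-finite. Given $\gamma>0$, put
$$
L:=\lceil2r/\gamma\rceil\quad\text{and}\quad\eta:=\theta/(2L).
$$

Suppose that $(A_j)$ satisfies \eqref{eq:small} and $\min A_j\to\infty$, but some $\lambda\in\M_r$ has $\lambda(A_j)\ge\gamma$ for all $j$. We shall find a set which violates \eqref{eq:top}. Let $\alpha_j:=\sup\{\varphi(\{k\}):k\ge\min A_j\}$. Since $\varphi(\{k\})\to0$, we can pass to a subsequence so that $\max A_j<\min A_{j+1}$ for all $j$ and
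\begin{equation}\label{eq:atoms}
\alpha_0\le\frac r8,\qquad\sum_{j\in\omega}\alpha_{j+1}\sum_{m\le\max A_j}\|\pi_m\|\le\frac\theta8.
\end{equation}
Define continuous functions $f_j:\M_r\to[0,\theta]$ by $f_j(\mu):=\mu(A_j)$.

\medskip
\textsc{Step 1.} \emph{For all $N,j_0\in\omega$ and $\zeta>0$, some convex combination $f$ of $\{f_j:j\ge j_0\}$ satisfies $\sum_{m\le N}\pi_m(\{f>2\eta\})\le\zeta$.}

Put $\pi:=\sum_{m\le N}\pi_m$, and let $h$ be the weak limit in $L_2(\pi)$ of a subsequence of $(f_j)$. If $n\ge N$, $C\in\mathcal{P}_n$, and $\min A_j\ge n$, then \eqref{eq:small} gives $\int_Cf_j\,\mathrm{d}\pi\le\eta\pi(C)$. The same bound holds for $h$. Since the partitions refine and generate the Borel sets, $h\le\eta$ almost everywhere. By Mazur's lemma, $h$ is a limit in $L_2(\pi)$ of convex combinations of $\{f_j:j\ge j_0\}$, and the claim follows.

\medskip
\textsc{Step 2.} Using Step 1 repeatedly, choose successive finite intervals $I_1,\dots,I_L$ of $\omega$ and weights $t_j\ge0$, summing to $1$ over each $I_l$, as follows. Writing $g_l:=\sum_{j\in I_l}t_jf_j$ and $N_l:=\max\bigcup_{j\in I_l}A_j$, we require
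$$
\sum_{m\le N_{l-1}}\pi_m(\{g_l>2\eta\})\le\frac1{4L}\qquad(2\le l\le L).
$$
Let $E_m$ be the union of the sets $\{g_l>2\eta\}$ over those $l\ge2$ with $m\le N_{l-1}$. Then
\begin{equation}\label{eq:exceptional}
\textstyle\sum_m\pi_m(E_m)\le\frac14.
\end{equation}
Put $g:=g_1+\dots+g_L$, so that $g(\lambda)\ge L\gamma\ge2r$.

Now let $\mu\in\M_{r,m}\setminus E_m$. We have $g_l(\mu)=0$ if $N_l<m$, and $g_l(\mu)\le2\eta$ if $l\ge2$ and $m\le N_{l-1}$. At most one index $l$ falls under neither case, and for it $g_l(\mu)\le\theta$. Thus
\begin{equation}\label{eq:mean}
\forall m\in\omega,\ \forall\mu\in\M_{r,m}\setminus E_m,\quad g(\mu)\le\theta+2L\eta=2\theta.
\end{equation}

\medskip
\textsc{Step 3.} Form a random finite set $G$ by selecting, independently, each point of $A_j$ with probability $t_j$, for $j\in I_1\cup\dots\cup I_L$. Then $\mathbb{E}\,\mu(G)=g(\mu)$ for every $\mu\in\M_r$.

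The variance of $\lambda(G)$ is at most $\alpha_0g(\lambda)$. By Chebyshev's inequality and \eqref{eq:atoms},
$$
\mathbb{P}(\lambda(G)\le r)\le\frac{4\alpha_0}{g(\lambda)}\le\frac14.
$$
Since $\lambda\in\M_r$, the inequality $\lambda(G)>r$ forces $\varphi(G)>r$. Hence \eqref{eq:top} gives $\mathbb{E}\,S(G)\ge3/4$.

For an upper bound, fix $m\in\omega$ and $\mu\in\M_{r,m}\setminus E_m$. Let $j(m)$ be the least $j$ with $m\le\max A_j$, and put $G':=G\cap\bigcup_{j>j(m)}A_j$. As $\mu$ vanishes on $m$, we have
$$
\mu(G)\le\mu(A_{j(m)})+\mu(G')\le\theta+\mu(G').
$$
By \eqref{eq:mean}, $\mu(G')$ has mean at most $2\theta$, and hence variance at most $2\theta\alpha_{j(m)+1}$. So
$$
\mathbb{P}(\mu(G)\ge4\theta)\le\mathbb{P}(\mu(G')\ge3\theta)\le\frac{2\alpha_{j(m)+1}}\theta.
$$
Integrating with respect to $\pi_m$, summing over $m$, and using \eqref{eq:atoms} and \eqref{eq:exceptional}, we get
$$
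\mathbb{E}\,S(G)\le\frac14+\frac2\theta\sum_m\alpha_{j(m)+1}\|\pi_m\|\le\frac12.
$$
This contradicts the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is contained in Theorem \ref{thm:general}. Condition $\Kstrong$ implies condition $\Kweak$: among any $n$ members of $\LL_\eps$, some $\A_{m,j}$ contains at least $n/(2^{m+1}s(m))$. It remains to derive \ref{r3} from condition $\Kweak$, with constant $r$, when $\I$ is tall.

Take $\theta$ and $\N$ from Proposition \ref{prop:key}. It suffices to treat $\eps\le\theta/2$. Let $\delta$ and $(\pi_m)$ be given by Lemma \ref{lem:fractional} for this $\eps$, and let $\eta$ correspond to $\gamma:=\delta/2$. Consider the hereditary family
$$
\mathcal{B}:=\{F\in\Fin:\ \varphi(F)\le\theta\text{ and }\nu(F)\le\eta\text{ for all }\nu\in\N\}
$$
and the open sets
$$
U_n:=\{\lambda\in\M_r:\ \lambda(F)>\gamma\text{ for some }F\in\mathcal{B}\text{ with }F\cap n=\emptyset\}.
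$$
The sets $U_n$ decrease, and their intersection is empty by Proposition \ref{prop:key}. Hence there are integers $n_m>m$ such that $\sum_m\pi_m(U_{n_m})<1$.

For each finite $F$, choose $\lambda_F\in\M_r$, supported in $F$, which maximizes $\lambda(F)$ over $\lambda\in\M_r$. The family
$$
\N':=\N\cup\{\lambda_F:\ F\subseteq[m,n_m)\text{ for some }m\}
$$
is point-finite. We claim that it is $(\eps,\min\{\eta,\gamma\})$-norming.

It is enough to consider $A\in\LL_\eps$ which is minimal under inclusion. If $A$ is a singleton, then $\lambda_A\in\N'$, and $\lambda_A(A)\ge\delta$ by \eqref{eq:fractional}. Otherwise $\varphi(A)<2\eps\le\theta$. If $A\notin\mathcal{B}$, then $\nu(A)>\eta$ for some $\nu\in\N$. Finally, suppose that $A\in\mathcal{B}$. By \eqref{eq:fractional} and the choice of $(n_m)$, there are $m$ and $\lambda\in\M_{r,m}\setminus U_{n_m}$ with $\lambda(A)\ge\delta$. Then $\lambda(A\setminus n_m)\le\gamma$. Therefore $F:=A\cap[m,n_m)$ satisfies $\lambda_F(A)\ge\lambda(F)\ge\gamma$.
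\end{proof}

We end the section by showing that tallness cannot be dropped.

\begin{example}\label{ex:nontall}
Identify $\omega$ with the union of the columns $C_{n,i}:=\{(n,i,j):j<n\}$, for $n\ge1$ and $i\in\omega$. Define
$$
\varphi(A):=\sup_{n\ge1}\frac1n\,|\{i:A\cap C_{n,i}\neq\emptyset\}|.
$$

First, $\varphi$ satisfies condition $\Kweak$ with $r=1$. For $f:\omega\to n$, let $\mu_{n,f}\in\M_1$ give mass $1/n$ to each point $(n,i,f(i))$. Let $m_n$ be the least element of $\bigcup_iC_{n,i}$, and fix $\eps\le1$. Each $A\in\LL_\eps$ meets at least $\eps n$ of the columns $C_{n,i}$ for some $n=n(A)$. So a uniformly random $f$ gives $\mu_{n,f}(A)\ge\eps$ with probability at least $n^{-n}$. In any finite list from $\LL_\eps$, some value $n$ of $n(A)$ occurs with frequency at least $2^{-n}$. Hence one measure $\mu_{n,f}$ is at least $\eps$ on a proportion $(2n)^{-n}$ of the list. By Lemma \ref{lem:duality}, we can take $\delta=\eps$ and $s(m_n)=(2n)^n$.

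Second, \ref{r3} fails. Suppose that $\N\subseteq\M_r$ is point-finite and $(1,\delta)$-norming, with $\delta\le r$, and fix $n>3/\delta$. Every $\mu\in\N$ gives mass at most $1/n$ to each $C_{n,i}$. Fix a free ultrafilter and let $a_j(\mu)$ be the limit in $i$ of $\mu(\{(n,i,j)\})$ along it. Then $\sum_{j<n}a_j(\mu)\le1/n$. Choose successively points $p_j=(n,i_j,j)$, for $j<n$, in distinct columns, so that $\mu(\{p_j\})\le a_j(\mu)+1/n^2$ for the finitely many $\mu\in\N$ which charge an earlier point. The set $A:=\{p_j:j<n\}$ has $\varphi(A)=1$, while $\mu(A)\le3/n<\delta$ for all $\mu\in\N$.
\end{example}

\section{Density-like ideals}\label{sec:densitylike}

For density-like ideals there is a simpler criterion, in which no sequence $s$ has to be found.

\begin{defi}
A lscsm $\varphi$ satisfies \textbf{condition $\Darray$} if for every $\eps>0$ there is $\delta>0$ such that, for every $n\ge1$ and every array $(F_{i,j}:i<n,\ j\in\omega)$ of pairwise disjoint finite sets of submeasure $<\delta$, there are $j_0,\dots,j_{n-1}$ with $\varphi(\bigcup_{i<n}F_{i,j_i})<\eps$.
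\end{defi}

By Lemma \ref{lem:equiv}, this condition depends only on $\Exh(\varphi)$. To see how it can fail, take the submeasure on $\omega^2$ from \cite[Example 4.9]{KL},
$$
A\mapsto\sup_n\frac1{|I_n|}\sum_{k\in I_n}\sup_j\frac{|A\cap(\{k\}\times I_j)|}{|I_j|},
$$
where $(I_n)$ is a partition of $\omega$ into intervals with $|I_n|\to\infty$. The sets $\{k\}\times I_j$, for $k\in I_n$ and $j\in\omega$, have submeasure $1/|I_n|$. Any choice of one set for each $k$ has a union of submeasure $1$. We show that arrays of this kind are the only obstruction.

\begin{thm}\label{thm:densitylike}
Let $\I=\Exh(\varphi)$ be a density-like ideal.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\I$ is a generalized density ideal if and only if $\varphi$ satisfies condition $\Darray$.
\item $\I$ is representable in $c_0$ if and only if it is nonpathological and $\varphi$ satisfies condition $\Darray$.
\end{enumerate}
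\end{thm}
\begin{proof}
(a) For necessity, we may assume that $\varphi=\sup_n\vartheta_n$ with pairwise disjoint finite supports. It is then enough to choose the sets $F_{i,j_i}$ so that no support meets two of them.

For sufficiency, fix $\eps>0$. Let $\delta'$ correspond to $\eps$ in the definition of a density-like lscsm, and let $\delta=\delta(\eps)$ correspond to $\delta'$ in condition $\Darray$. Put $\W_0:=\LL_\eps$. For $0<\alpha<\omega_1$, let $\W_\alpha$ consist of all $E\in\Fin$ such that
$$
\textstyle\forall n\in\omega,\ \exists F\in\Fin,\quad F\cap n=\emptyset,\ \ \varphi(F)<\delta,\ \ E\cup F\in\bigcup_{\beta<\alpha}\W_\beta.
$$
Set $\W^\eps:=\bigcup_\alpha\W_\alpha$. The rank of $E\in\W^\eps$ is the least $\alpha$ with $E\in\W_\alpha$.

We claim that $\emptyset\notin\W^\eps$. Suppose otherwise. Starting from $\mathcal{E}_0:=\{\emptyset\}$, we construct increasing finite families $\mathcal{E}_j\subseteq\W^\eps$ and pairwise disjoint finite sets $G_j$. For each $E\in\mathcal{E}_j\setminus\LL_\eps$, there are arbitrarily distant finite sets $F$ such that $\varphi(F)<\delta$ and $E\cup F$ has smaller rank than $E$. Arrange such sets into a disjoint array which avoids $G_0,\dots,G_{j-1}$, with one row for each $E$. Condition $\Darray$ selects a set $F_j(E)$ from each row so that their union $G_j$ has $\varphi(G_j)<\delta'$. We obtain $\mathcal{E}_{j+1}$ by adding the sets $E\cup F_j(E)$ to $\mathcal{E}_j$.

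Since $\varphi$ is density-like, there are $j_0<j_1<\cdots$ with $\varphi(\bigcup_lG_{j_l})<\eps$. Put $E_0:=\emptyset$ and $E_{l+1}:=E_l\cup F_{j_l}(E_l)$. This is always defined, because $E_l\in\mathcal{E}_{j_l}$ and $E_l$, being a subset of that union, is not in $\LL_\eps$. But the ranks of the sets $E_l$ strictly decrease, which is impossible.

We finish with a blocking argument, as in \cite[Section 5]{KL}. For each finite $E\notin\W^\eps$ there is an integer $n_\eps(E)$ such that $E\cup F\notin\W^\eps$ whenever $F$ is finite, disjoint from $n_\eps(E)$, and $\varphi(F)<\delta(\eps)$. Choose $0=k_0<k_1<\cdots$ so that $k_{i+1}\ge n_{2^{-l}}(E)$ for all $l\le i$ and all $E\subseteq k_i$ for which this is defined. Put $J_i:=[k_i,k_{i+1})$.

Suppose that $\varphi(A\cap J_i)\to0$. Given $l$, pick $i_0>l$ such that $\varphi(A\cap J_i)<\delta(2^{-l})$ for $i\ge i_0$. By induction on $p$, the set $A\cap(J_i\cup J_{i+2}\cup\dots\cup J_{i+2p})$ is not in $\W^{2^{-l}}$ for $i\in\{i_0,i_0+1\}$. Hence $\varphi(A\setminus k_{i_0})\le2^{1-l}$, and so $A\in\I$. It follows that
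\begin{equation}\label{eq:blocks}
\I=\{A\subseteq\omega:\ \varphi(A\cap J_i)\to0\},
\end{equation}
which is a generalized density ideal.

(b) For sufficiency, we may take $\varphi$ nonpathological in \eqref{eq:blocks}. Each $\varphi(\cdot\cap J_i)$ is then the maximum of finitely many measures supported in $J_i$. These measures are the coordinates of a representation in $c_0$.

Conversely, if $\I$ is representable in $c_0$, it is nonpathological by \eqref{eq:psi}. Take $r$ from \ref{r3}, and let $\delta_0$ correspond to $r$ in the definition of a density-like lscsm. Suppose that $(F_j)$ are pairwise disjoint finite sets of submeasure $<\delta_0$ and $\mu\in\M_r$. Every subsequence of $(F_j)$ has a further subsequence whose union has $\mu$-measure at most $r$. Hence $\mu(F_j)\to0$.

Given $\eps$, let $\N\subseteq\M_r$ be point-finite and $(\eps,\delta_1)$-norming, with $\delta_1\le r$. Put $\delta:=\min\{\delta_0,\delta_1/2\}$. In an array with $n$ rows and entries of submeasure $<\delta$, choose $F_{i,j_i}$ successively so that $\mu(F_{i,j_i})<\delta_1/(2n)$ for every $\mu\in\N$ which charges an earlier choice. The union has $\mu$-measure $<\delta_1$ for all $\mu\in\N$, so its submeasure is $<\eps$.
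\end{proof}

\section{Subspaces of $c_0$}\label{sec:subspaces}

Let $X$ be a nonzero separable Banach space and let $(u_i)$ be dense in $B_X$. Denote by $v$ the measure on $\omega^2$ with point masses $v(\{(i,p)\})=1/(i+p+1)$. Let $\varphi_X$ be the submeasure \eqref{eq:psi} of the vectors $x_{(i,p)}:=u_i/(i+p+1)$. Then $\mathcal{U}_X:=\Exh(\varphi_X)$ is a tall nonpathological ideal, representable in $X$.

\begin{thm}\label{thm:rigidity}
The following are equivalent:
\begin{enumerate}[label={\rm(\textsc{s}\arabic*)}]
\item\label{s1} $X$ is isomorphic to a subspace of $c_0$;
\item\label{s2} every ideal representable in $X$ is representable in $c_0$;
\item\label{s3} $\mathcal{U}_X$ is representable in $c_0$.
\end{enumerate}
\end{thm}

A \emph{tree} in $B_X$ is a family $(y_t)$ in $B_X$ indexed by the nonempty $t\in\omega^{<\omega}$. It is \emph{weakly null} if $(y_{t^\frown n})_n$ is weakly null for every $t\in\omega^{<\omega}$. Its branches are the sequences $(y_{b\restriction l})_{l\ge1}$ with $b\in\omega^\omega$. We use the following result.

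\begin{thm}[{Kalton \cite[Theorem 3.2]{Kalton}}]\label{thm:kalton}
Let $X$ be a separable Banach space which does not contain $\ell_1$. Suppose that there is $C$ such that every weakly null tree in $B_X$ has a branch whose partial sums all have norm at most $C$. Then $X$ is isomorphic to a subspace of $c_0$.
\end{thm}

For $y_1,\dots,y_n\in X$, write $w(y_1,\dots,y_n):=\sup_{x^*\in B_{X^*}}\sum_l|x^*(y_l)|$. If $F_l\subseteq\{i_l\}\times\omega$ are pairwise disjoint finite sets, then
\begin{equation}\label{eq:w}
\varphi_X(F_1\cup\dots\cup F_n)=w\big(v(F_1)u_{i_1},\dots,v(F_n)u_{i_n}\big).
\end{equation}
Call $V\subseteq B_X$ \emph{thin} if for every $\theta>0$ there are $y_1,\dots,y_n\in V$ and positive reals $a_l$ with sum $1$ such that $w(a_1y_1,\dots,a_ny_n)<\theta$.

\begin{lem}\label{lem:thin}
Suppose that $\mathcal{U}_X$ is representable in $c_0$. Then there is $C$ such that every tree in $B_X$ for which all the sets $\{y_{t^\frown n}:n\in\omega\}$ are thin has a branch $(z_l)$ with $\sup_nw(z_1,\dots,z_n)\le C$.
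\end{lem}
\begin{proof}
By \ref{r3} for $\varphi_X$, there are $\delta\le r$ and a point-finite $(1,\delta)$-norming family $\N\subseteq\M_r$. Put $\tau:=\delta/4$.

\medskip
\textsc{Claim.} \emph{Let $V$ be thin, $\N_0\subseteq\N$ finite, and $\gamma>0$. There are $z\in V$ and $i\in\omega$ with $\|u_i-z\|<\gamma$, for which $\{i\}\times\omega$ contains arbitrarily distant finite sets $F$ with $\tau\le v(F)\le2\tau$ and $\mu(F)\le\gamma$ for all $\mu\in\N_0$.}

\medskip
Let $\sigma$ be the sum of the measures in $\N_0$, and put
$$
P:=\{k\in\omega^2:\ 2\tau\,\sigma(\{k\})\le\gamma\,v(\{k\})\}.
$$
Since the point masses of $v$ tend to $0$, it suffices to find $i$ with $\mathrm{dist}(u_i,V)<\gamma$ and $v(P\cap(\{i\}\times\omega))=\infty$. Suppose that there is none.

Given $\theta>0$, take $y_l$ and $a_l$ from the definition of thinness, and pick $u_{i_l}$ with $\|u_{i_l}-y_l\|<\min\{\gamma,\theta\}$. Then $w(a_1u_{i_1},\dots,a_nu_{i_n})<2\theta$. Put $T:=r/(4\theta)$. Each $(\{i_l\}\times\omega)\setminus P$ has infinite $v$-measure, so these sets contain pairwise disjoint finite subsets $F_l$ with $Ta_l\le v(F_l)\le2Ta_l$. By \eqref{eq:w}, their union $F$ has $\varphi_X(F)\le r$. Hence
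$$
|\N_0|\,r\ge\sigma(F)\ge\frac{\gamma T}{2\tau}=\frac{\gamma r}{8\tau\theta},
$$
which is false for small $\theta$. This proves the claim.

Now choose the branch $(z_l)$ recursively, together with indices $i_l$ and pairwise disjoint sets $F_l$. At step $l\ge1$, apply the claim to the successors of the current node, with $\gamma=2^{-l}\tau$ and with $\N_0$ the set of measures in $\N$ which charge $F_1\cup\dots\cup F_{l-1}$.

A measure $\mu\in\N$ gives mass at most $\varphi_X(F_l)\le2\tau$ to the first set $F_l$ that it charges, and total mass at most $\tau$ to the later ones. Thus $\mu(F_1\cup\dots\cup F_n)<\delta$ for all $\mu\in\N$, and so $\varphi_X(F_1\cup\dots\cup F_n)<1$. By \eqref{eq:w}, we have $w(u_{i_1},\dots,u_{i_n})\le1/\tau$. Therefore $C:=1/\tau+\tau$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Only \ref{s3} $\implies$ \ref{s1} needs an argument. If $(y_n)$ is weakly null in $B_X$, the functions $x^*\mapsto|x^*(y_n)|$ form a weakly null sequence in $C(B_{X^*})$, by dominated convergence. By Mazur's lemma, $\{y_n:n\in\omega\}$ is thin. So Lemma \ref{lem:thin} gives the tree hypothesis of Theorem \ref{thm:kalton}.

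It remains to exclude $\ell_1$. Suppose that $B_X$ contains a sequence equivalent to the unit vector basis of $\ell_1$, and split it into infinitely many infinite subsequences. Let $V_l$ be the countable set of averages, with signs, of finitely many distinct terms of the $l$-th subsequence. Each $V_l$ is thin. Indeed, label $2^n$ of its terms as $e_\xi$, with $\xi\in\{-1,1\}^n$, and put $y_j:=2^{-n}\sum_\xi\xi_je_\xi$ for $j\le n$. For every choice of signs $\epsilon_j$,
$$
\textstyle\|\sum_j\epsilon_jy_j\|\le2^{-n}\sum_\xi|\sum_j\epsilon_j\xi_j|\le\sqrt n,
$$
so that $w(y_1/n,\dots,y_n/n)\le1/\sqrt n$. Lemma \ref{lem:thin} now gives $z_l\in V_l$ with bounded partial sums. This is absurd, since $(z_l)$ is equivalent to the basis of $\ell_1$.
\end{proof}

We regard the lscsms as a closed subset of $[0,\infty)^{\Fin}$. Once the parameters $r,\eps,\delta,s$ are fixed, the remaining part of condition $\Kweak$ is Borel in $\varphi$. The next result shows that the quantifier over sequences cannot be avoided.

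\begin{thm}\label{thm:complexity}
The set $\mathsf{R}$ of lscsms $\varphi$ for which $\Exh(\varphi)$ is an ideal representable in $c_0$ is complete analytic, even within the nonpathological lscsms which generate tall ideals.

Moreover, let $\mathsf{B}$ be an analytic set of lscsms which generate ideals not representable in $c_0$. Then some tall nonpathological analytic P-ideal is not representable in $c_0$ and has no restriction isomorphic to $\Exh(\beta)$ for any $\beta\in\mathsf{B}$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:equiv}, the relation $\Exh(\varphi)=\Exh(\psi)$ is Borel. Quantifying over $(x_k)\in c_0^\omega$ shows that $\mathsf{R}$ is analytic.

Kurka \cite[Theorem 1.2]{Kurka} proved that the spaces which embed into $c_0$ form a complete analytic subset of the Effros Borel space of separable Banach spaces. Discarding the zero space does not affect this. By the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Kechris}, the vectors $u_i$ can be chosen as Borel functions of $X$. Since $\varphi_X(F)=\max_\pm\|\sum_{k\in F}\pm x_k\|$ for finite $F$, the map $X\mapsto\varphi_X$ is Borel. By Theorem \ref{thm:rigidity}, it reduces Kurka's set to $\mathsf{R}$.

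For the second claim, the set of $X$ such that $\mathcal{U}_X$ has a restriction isomorphic to some $\Exh(\beta)$, with $\beta\in\mathsf{B}$, is analytic. It is disjoint from Kurka's set, because representability passes to restrictions. It cannot be the whole complement, since Kurka's set is not coanalytic.
\end{proof}

The proof of Theorem \ref{thm:densitylike}(a) also has a linear counterpart, which we have not found in the literature. We first recall the two notions involved.

A separable space $X$ is \emph{asymptotic-$c_0$} if $X^*$ is separable and there is $C_1>0$ such that every weakly null tree in $B_X$ of finite height has a branch whose sum has norm at most $C_1$, cf. \cite[Section 4]{FOSZ}. Equivalently, $X$ has summable Szlenk index \cite{Causey}.

A space is \emph{hereditarily Dunford--Pettis} if all its closed subspaces have the Dunford--Pettis property. This holds exactly when every normalized weakly null sequence has a subsequence equivalent to the basis of $c_0$ \cite{Cem}. By a theorem of Knaust and Odell \cite{KO}, there is then $C_2$ such that every weakly null sequence in $B_X$ has a subsequence whose partial sums have norm at most $C_2$.

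Tsirelson's original space has only the first property, and Hagler's space only the second.

\begin{thm}\label{thm:hdp}
A separable Banach space is isomorphic to a subspace of $c_0$ if and only if it is asymptotic-$c_0$ and hereditarily Dunford--Pettis.
\end{thm}
\begin{proof}
Necessity is the usual gliding hump argument. For sufficiency, we collapse a tree into a sequence; compare \cite[Theorem 4.6]{FOSZ}, which relates trees of finite height to arrays.

Since $X^*$ is separable, $X$ does not contain $\ell_1$. We verify the tree hypothesis of Theorem \ref{thm:kalton} with $C:=C_1C_2+1$. Suppose that every branch of a weakly null tree $(y_t)$ in $B_X$ has a partial sum of norm $>C$. Cut each branch at the first such sum. This leaves a well-founded tree. For each terminal node $b$, choose $y_b^*\in B_{X^*}$ with
$$
\textstyle y_b^*(\sum_{\emptyset\ne t\subseteq b}y_t)>C.
$$
By induction on rank, we pass to subsequences of successors so that, at each nonterminal node $t$, the functionals $y^*_{t^\frown n}$ converge weak$^*$ to some $y_t^*\in B_{X^*}$. Let $(z_i^*)$ be dense in $X^*$.

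We select distinct nodes $t_0=\emptyset,t_1,t_2,\dots$ in stages. At stage $j\in\omega$, each nonterminal node $t$ selected before that stage (including $t_0$) receives one new immediate successor $t[j]$. Writing $t_k^-$ for the predecessor of $t_k$, we require that the numbers
\begin{equation}\label{eq:biorth}
|y^*_{t_i}(y_{t_k})|,\quad|z_i^*(y_{t_k})|\quad(0\le i<k),\qquad|(y^*_{t_k}-y^*_{t_k^-})(y_{t_i})|\quad(1\le i<k)
\end{equation}
are all smaller than $4^{-k}$. Whatever has been selected so far, all but finitely many successors of the given node meet these requirements. So the admissible successive choices within stage $j$ form a weakly null tree of finite height. We can therefore also arrange that $g_j:=\sum_ty_{t[j]}$ has norm at most $C_1$.

By \eqref{eq:biorth}, the bounded sequence $(g_j)$ is weakly null. Hence there are $j_0<j_1<\cdots$ such that all partial sums of $(g_{j_l})$ have norm at most $C_1C_2$. Put $b_0:=\emptyset$ and $b_{l+1}:=b_l[j_l]$, until a terminal node $b=b_p$ is reached. The vector $g:=\sum_{l<p}g_{j_l}$ is the sum of $\sum_{\emptyset\neq t\subseteq b}y_t$ and of distinct terms $y_{t_i}$ with $t_i\not\subseteq b$.

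For such an $i$, let $u$ be the longest initial segment of $b$ selected before $t_i$. Then
$$
\textstyle y_b^*=y_u^*+\sum_{u\subsetneq t\subseteq b}(y_t^*-y_{t^-}^*),
$$
and every $t$ in this sum was selected after $t_i$. By \eqref{eq:biorth}, we get $|y_b^*(y_{t_i})|\le\sum_{k\ge i}4^{-k}$. Summing over $i\ge1$ gives less than $1$. Hence $y_b^*(g)>C-1=C_1C_2$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Kwela and Leonetti call a lscsm \emph{strongly-density-like} if, in the definition of a density-like lscsm, one can take $\delta=c\eps$ for a fixed $c>0$. In \cite[Section 6]{KL} they ask whether some density-like ideal is generated by no such lscsm. A change of scale shows that there is none.

\begin{prop}\label{prop:strongly}
Every density-like ideal is generated by a strongly-density-like lscsm with constant $c=1/4$.
\end{prop}
\begin{proof}
Let $\varphi$ be density-like. Put $\eps_0:=1$, and choose $\eps_{n+1}\in(0,\eps_n/3]$ which serves as $\delta$ for $\eps_n$. Define $g:[0,\infty]\to[0,1]$ by $g(0)=0$ and $g(\eps_n)=2^{-n}$, with $g$ affine on each $[\eps_{n+1},\eps_n]$ and equal to $1$ on $[1,\infty]$. Then $g$ is continuous, nondecreasing, and concave. So $\psi:=g\circ\varphi$ is a lscsm with $\Exh(\psi)=\Exh(\varphi)$.

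As $\psi\le1$, only $\eps\le1$ needs attention; say $2^{-n-1}<\eps\le2^{-n}$. If $(F_k)$ are pairwise disjoint finite sets with $\psi(F_k)<\eps/4$, then $\varphi(F_k)<\eps_{n+2}$. Some subsequence therefore has a union $F$ with $\varphi(F)<\eps_{n+1}$, and then $\psi(F)\le2^{-n-1}<\eps$.
\end{proof}

Our arguments rely on the fact that the norm of $c_0$ is a supremum over coordinates. They do not apply to $\ell_1$, the other infinite-dimensional space examined in detail in \cite{BFP}. This leaves the following problem.

\begin{question}
Is there a condition in the spirit of $\Kweak$ which characterizes the tall ideals representable in $\ell_1$?
\end{question}

\end{document}
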